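\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Up}{\R^{n+1}_+}
\newcommand{\cUp}{\overline{\R^{n+1}_+}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,d}
\DeclareMathOperator{\RCap}{Cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Brunn--Minkowski down to the Newtonian exponent]{The Brunn--Minkowski inequality for Riesz capacity down to the Newtonian exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Brunn--Minkowski inequality for Riesz $p$-capacity of arbitrary compact sets in $\R^n$ when $n-2<p<n-1$, as conjectured by Clark and Laugesen. The inequality therefore holds throughout $n-2\le p<n$. In the new range, equality forces summands of positive capacity to be convex and homothetic, and the equilibrium potential of a convex set has convex superlevel sets. We also show that the inequality fails for $p<n-3$, and for $p\le-1/2$ in the plane.
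\end{abstract}

\maketitle

\section{\bf Introduction and main results}\label{sec:intro}

For which exponents is Riesz capacity superadditive under Minkowski addition? In $\R^n$ the property is known at the Newtonian exponent $p=n-2$, by work of Akman \cite{A26}, and for $n-1\le p<n$, by work of Clark and Laugesen \cite{CL26}. This paper fills the interval in between, determines the equality cases there, and shows that the range cannot be extended downward by more than one unit.

\subsection*{Riesz capacity}

Let $K\subset\R^n$ be nonempty and compact. For $0<p<n$, its energy and capacity are
\[
V_p(K)=\min_\mu\iint|x-y|^{-p}\dd\mu(x)\dd\mu(y),\qquad \RCap_p(K)=V_p(K)^{-1/p},
\]
where $\mu$ runs over probability measures on $K$. Infinite energy means zero capacity. For $p<0$ one maximizes instead. For $p=0$ one minimizes with the kernel $\log(1/|x-y|)$ and puts $\RCap_0=e^{-V_0}$. In every case capacity scales like a length, and the Brunn--Minkowski inequality reads
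\begin{equation}\label{eq:BM}
\RCap_p(K+L)\ge\RCap_p(K)+\RCap_p(L).
\end{equation}

\begin{theorem}[Akman \cite{A26}; Clark--Laugesen \protect{\cite[Theorem 2]{CL26}}]\label{thm:known}
Let $n\ge2$. If $p=n-2$ or $n-1\le p<n$, then \eqref{eq:BM} holds for all nonempty compact $K,L\subset\R^n$.
\end{theorem}

Our main result proves \cite[Conjecture 3]{CL26}. To our knowledge it is new even for convex sets in the plane.

\begin{theorem}[Capacitary Brunn--Minkowski below $n-1$]\label{thm:main}
Let $n\ge2$ and $n-2<p<n-1$. Then \eqref{eq:BM} holds for all nonempty compact $K,L\subset\R^n$.
\end{theorem}

Hence \eqref{eq:BM} is valid on the whole range $n-2\le p<n$. In terms of the fractional Laplacian $(-\Delta)^s$, where $2s=n-p$, the new exponents are $1/2<s<1$.

\subsection*{Level sets of equilibrium potentials}

Suppose $K$ has positive capacity, with energy minimizing measure $\mu_K$. Put
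\begin{equation}\label{eq:potentials}
\nu_K=\frac{\mu_K}{V_p(K)},\qquad v_K(x)=\int\frac{d\nu_K(y)}{|x-y|^p},\qquad
u_K=\begin{cases}1&\text{on }K,\\ v_K&\text{off }K.\end{cases}
\end{equation}
The functions $u_K$ and $v_K$ differ only on a set of capacity zero. Theorem~\ref{thm:main} is the limiting form, at infinity, of a pointwise inequality.

\begin{theorem}[Minkowski addition of level sets]\label{thm:levels}
Let $n\ge2$ and $n-2<p<n-1$. If $K,L\subset\R^n$ are compact with positive capacity, then
\begin{equation}\label{eq:levels}
u_{K+L}(y+z)\ge\min\{u_K(y),u_L(z)\},\qquad y,z\in\R^n.
\end{equation}
In particular, if $K$ is convex then so is every set $\{u_K\ge c\}$.
\end{theorem}

\subsection*{Equality}

\begin{theorem}[Equality cases]\label{thm:equality}
Let $n\ge2$ and $n-2<p<n-1$, and let $K,L\subset\R^n$ be compact with positive capacity. Equality holds in \eqref{eq:BM} if and only if $K$ is convex and $L=cK+b$ for some $c>0$ and $b\in\R^n$.
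\end{theorem}

The same characterization holds for $n-1\le p<n$, by \cite[Theorem 4]{CL26}.

\subsection*{Failure for smaller \texorpdfstring{$p$}{p}}

\begin{theorem}[Counterexamples near the ball]\label{thm:failure}
Let $n\ge2$. Inequality \eqref{eq:BM} fails for some convex compact $K,L\subset\R^n$ in each of the following cases:
\[
\text{\rm(a) } p<n-3;\qquad \text{\rm(b) } n=2,\ p\le-\tfrac12;\qquad \text{\rm(c) } n=3,\ p\le\tfrac1{10}.
\]
When $p>-2$, one can take smooth convex bodies whose sum is a ball.
\end{theorem}

Novaga and Ruffini \cite[Conjecture 3.3]{NR15} conjectured \eqref{eq:BM} for convex bodies whenever $n\ge2$ and $0<p<n$. By Theorems~\ref{thm:known}, \ref{thm:main} and~\ref{thm:failure}, their conjecture is true in the plane and false in every dimension $n\ge3$. We do not decide the exponents between the ranges of Theorem~\ref{thm:failure} and $n-2$.

\subsection*{Structure of the paper}

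Section~\ref{sec:literature} discusses earlier work and the sources of our methods. Section~\ref{sec:extension} extends $u_K$ to a function $H_K$ on a half-space that is harmonic off the vertical cylinder over $K$. Above the sets, these extensions can be compared by one dimensional Brunn--Minkowski. Section~\ref{sec:principle} proves a maximum principle of mountain pass type that carries the comparison from the cylinders to all of $\R^n$. Section~\ref{sec:main} combines the two to prove Theorems~\ref{thm:main} and~\ref{thm:levels}. Equality is treated in Section~\ref{sec:equality} and the counterexamples in Section~\ref{sec:failure}.

\section{\bf Earlier work}\label{sec:literature}

\subsection*{Capacitary inequalities}

Borell \cite{B83} proved \eqref{eq:BM} for Newtonian capacity of convex bodies, and Caffarelli--Jerison--Lieb \cite{CJL96} found the equality cases. Akman \cite{A26} removed the convexity assumption. For $p=n-1$, Novaga--Ruffini \cite{NR15} obtained the inequality for convex bodies, together with convexity of level sets. On the line, \eqref{eq:BM} holds for all $p<1$ \cite{CLline}.

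The closest predecessor is \cite{CL26}, where \eqref{eq:levels} is established for $n-1\le p<n$ by applying Borell's comparison to the Caffarelli--Silvestre extension \cite{CS07}. The extension equation has a drift term with coefficient $p-n+1$, and the comparison needs this coefficient to be nonnegative. We share with these works the plan of deducing \eqref{eq:BM} from \eqref{eq:levels}, but use a different extension and a different maximum principle.

In the negative direction, \eqref{eq:BM} was known to fail in the plane for $p<-0.856\ldots$ \cite[Corollary 11]{CL26}. It was also known to fail for each fixed $p>0$ in sufficiently high dimension, by the isodiametric counterexamples of Burchard--Choksi--Hess-Childs \cite{BCH20}.

\subsection*{Concavity and harmonic Hessians}

Lewy \cite{Le68} and Gleason--Wolff \cite{GW91} discovered that harmonic functions whose Hessians have just one positive eigenvalue obey special maximum principles. Kulczycki \cite{K17} and Li--Shi \cite{LS26} used these principles to prove concavity of the torsion function of $(-\Delta)^{1/2}$. Sharp power concavity of fractional torsion functions of all orders was recently obtained by Liu--Shi--Zhang \cite{LSZ26}, through a nonlocal identity.

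Lemma~\ref{lem:algebra} below is a two-point analogue of the algebra in \cite{GW91}. We pair it with the familiar principle that a mountain pass has Morse index at most one (see Hofer \cite{Ho84}), whose needed form we prove directly. The transform \eqref{eq:H} is a classical Sonine, or Erd\'elyi--Kober, transmutation of Bessel operators \cite{E65}. Lemma~\ref{lem:ray} is the level set argument of Henstock--Macbeath \cite{HM53}.

\section{\bf A harmonic extension of the equilibrium potential}\label{sec:extension}

In Sections~\ref{sec:extension}--\ref{sec:equality} we assume $n\ge2$ and
\[
\alpha=n-p\in(1,2),
\]
and $K,L$ denote compact sets of positive capacity. Write $B_n$ for the closed unit ball and $\Up=\R^n\times(0,\infty)$. We call $\R^n\times\{0\}$ the \emph{floor}.

\subsection*{Facts from potential theory}

We use the following properties of the potentials \eqref{eq:potentials}. For (P1), (P3) and (P4) see \cite[Chapters I and II]{L72}, and for (P5) see \cite[Lemma 7]{CL26}.
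\begin{enumerate}
\item[(P1)] $v_K\le1$ on $\R^n$, and $v_K=1$ on $K$ apart from a set of capacity zero. That set is null for Lebesgue measure and for every measure of finite energy.
\item[(P2)] $v_K<1$ off $\supp\nu_K$. (This follows from (P1), since $\Delta v_K>0$ there.)
\item[(P3)] Compactly supported positive measures whose potentials agree almost everywhere are equal.
\item[(P4)] If $K\subset K'$ then $u_K\le u_{K'}$, by the domination principle.
\item[(P5)] $u_{K+rB_n}\to u_K$ pointwise as $r\downarrow0$.
\end{enumerate}
The function $u_K$ is upper semicontinuous and satisfies $u_{cK+b}(cx+b)=u_K(x)$ for $c>0$. Since $\nu_K$ has mass $\RCap_p(K)^p$,
\begin{equation}\label{eq:infinity}
u_K(x)=\RCap_p(K)^p\,|x|^{-p}+O(|x|^{-p-1})\qquad\text{as }|x|\to\infty.
\end{equation}

\subsection*{The extension}

The Caffarelli--Silvestre extension \cite[Section 2]{CS07} of $u_K$ is
\begin{equation}\label{eq:U}
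U_K(x,t)=\int(|x-y|^2+t^2)^{-p/2}\dd\nu_K(y)=\int_{\R^n}u_K(x+t\xi)\,\Pi(\xi)\dd\xi,
\end{equation}
where $t>0$ and $\Pi$ is the probability density proportional to $(1+|\xi|^2)^{-(n+\alpha)/2}$. The second equality is the Poisson formula. (For a point mass it says, after stereographic projection, that uniform measure on $\mathbb S^n$ has constant $p$-potential on the sphere.) We have $0<U_K\le1$ and
\begin{equation}\label{eq:CS}
\Delta_xU_K+(U_K)_{tt}+\frac{1-\alpha}t(U_K)_t=0\qquad\text{in }\Up.
\end{equation}

Let $\omega(\rho)=c_\alpha(\rho^{-2}-1)^{(\alpha-1)/2}$ for $0<\rho\le1$, with $c_\alpha$ chosen so that $\int_0^1\omega=1$. This weight is integrable because $\alpha<2$, and decreases to $\omega(1)=0$ because $\alpha>1$. Define
\begin{equation}\label{eq:H}
H_K(x,t)=t\int_0^1\omega(\rho)\,U_K(x,t\rho)\dd\rho,\qquad H_K(x,0)=0.
\end{equation}

\begin{lemma}[Properties of the extension]\label{lem:extension}
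\leavevmode
\begin{enumerate}
\item[(a)] $H_K$ is continuous on $\cUp$ and $0\le H_K\le t$. The quotient $H_K(x,t)/t$ tends to $v_K(x)$ as $t\downarrow0$, and tends to $0$ as $|(x,t)|\to\infty$.
\item[(b)] There is a constant $\kappa=\kappa(n,\alpha)>0$ such that
\[
-\Delta H_K=\kappa\,t^{\alpha-1}\,\nu_K\otimes dt\qquad\text{as distributions in }\Up.
\]
Thus $H_K$ is superharmonic in $\Up$ and harmonic in $(\R^n\setminus K)\times(0,\infty)$.
\item[(c)] There is a positive probability density $m$ on $\R^n$, independent of $K$, such that
\begin{equation}\label{eq:rays}
H_K(x,t)=\int_{\R^n}\int_0^tu_K(x+\tau\eta)\dd\tau\;m(\eta)\dd\eta.
\end{equation}
It satisfies $m(\eta)\ge c|\eta|^{2-\alpha-n}$ for $0<|\eta|\le1$, with $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $U_K$ is continuous and bounded by $1$ on $\Up$. It vanishes at infinity and increases to $v_K$ as $t\downarrow0$. Apply dominated convergence in \eqref{eq:H}.

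(b) Write $U=U_K$, and let $H^\eps$ be defined by \eqref{eq:H} with the integral taken over $(\eps,1)$. Then $H^\eps$ is smooth in $\Up$ and converges locally uniformly to $H_K$. By \eqref{eq:CS} and the identity $(1-\rho^2)\omega'=(1-\alpha)\omega/\rho$,
\begin{align*}
-\Delta H^\eps(x,t)
&=\int_\eps^1\omega(\rho)\Bigl[t(1-\rho^2)U_{tt}+\Bigl(\frac{1-\alpha}\rho-2\rho\Bigr)U_t\Bigr](x,t\rho)\dd\rho\\
&=\int_\eps^1\frac{\partial}{\partial\rho}\Bigl[(1-\rho^2)\omega(\rho)\,U_t(x,t\rho)\Bigr]\dd\rho
=-(1-\eps^2)\omega(\eps)\,U_t(x,t\eps).
\end{align*}
Put $\phi(x)=(1+|x|^2)^{-(p+2)/2}$, which is integrable since $p+2>n$, and $\phi_s=s^{-n}\phi(\cdot/s)$. Differentiating \eqref{eq:U} gives $-U_t(\cdot,s)=p\,s^{\alpha-1}\phi_s*\nu_K$. Since $\eps^{\alpha-1}\omega(\eps)\to c_\alpha$, letting $\eps\downarrow0$ proves (b) with $\kappa=pc_\alpha\int\phi$.

(c) Substituting $\omega(\rho)=\int_\rho^1|\omega'(\sigma)|\dd\sigma$ into \eqref{eq:H} gives
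\[
H_K(x,t)=\int_0^1\sigma|\omega'(\sigma)|\int_0^tU_K(x,\sigma\tau)\dd\tau\dd\sigma.
\]
The Poisson formula \eqref{eq:U} turns this into \eqref{eq:rays}, with
\[
m(\eta)=\int_0^1\sigma^{1-n}|\omega'(\sigma)|\,\Pi(\eta/\sigma)\dd\sigma.
\]
The total mass of $m$ is $\int_0^1\sigma|\omega'|=\int_0^1\omega=1$. Finally,
\[
|\omega'(\sigma)|=c_\alpha(\alpha-1)\sigma^{-\alpha}(1-\sigma^2)^{(\alpha-3)/2}\ge c_\alpha(\alpha-1)\sigma^{-\alpha},
\]
and the lower bound for $m$ follows by keeping only $|\eta|/2<\sigma<|\eta|$ in the integral.
\end{proof}

\subsection*{Comparison along rays}

Define
\[
w(x)=\sup_{y+z=x}\min\{u_K(y),u_L(z)\}.
\]
For $c>0$, upper semicontinuity and decay of $u_K,u_L$ show that $\{w\ge c\}$ is the compact set $\{u_K\ge c\}+\{u_L\ge c\}$. Hence $w$ is Borel measurable and vanishes at infinity. Also $0\le w\le1$.

\begin{lemma}[Rays issuing from the sets]\label{lem:ray}
If $y\in K$, $z\in L$, $\eta\in\R^n$ and $s,t\ge0$, then
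\[
\int_0^su_K(y+\tau\eta)\dd\tau+\int_0^tu_L(z+\tau\eta)\dd\tau\le\int_0^{s+t}w(y+z+\tau\eta)\dd\tau.
\]
\end{lemma}

\begin{proof}
For $0<c<1$, put
\[
I=\{\tau\in[0,s]:u_K(y+\tau\eta)\ge c\},\qquad J=\{\tau\in[0,t]:u_L(z+\tau\eta)\ge c\}.
\]
These sets are compact, and both contain $0$ because $y\in K$ and $z\in L$. So their lengths satisfy $|I|+|J|\le|I+J|$. Moreover $I+J\subset[0,s+t]$, and $w(y+z+\tau\eta)\ge c$ for $\tau\in I+J$. Integrate over $c$.
\end{proof}

\section{\bf A two-point maximum principle}\label{sec:principle}

The hypothesis of the next result involves only points above $K$ and $L$, while its conclusion holds everywhere.

\begin{proposition}[From the cylinders to the floor]\label{prop:principle}
Let $S\ge0$ be continuous on $\cUp$ and superharmonic in $\Up$. Suppose
\begin{equation}\label{eq:cylinder}
H_K(y,s)+H_L(z,t)\le S(y+z,s+t)\qquad\text{for }y\in K,\ z\in L,\ s,t\ge0.
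\end{equation}
Then
\begin{equation}\label{eq:floor}
\min\{v_K(y),v_L(z)\}\le\liminf_{t\downarrow0}\frac{S(y+z,t)}t\qquad\text{for all }y,z\in\R^n.
\end{equation}
\end{proposition}

If \eqref{eq:floor} failed, we would find a mountain pass for a function on $\cUp\times\cUp$. The following lemma shows that this function has too many convex directions for a pass to exist. Write $A[\xi]=\xi\cdot A\xi$.

\begin{lemma}[Two positive directions]\label{lem:algebra}
Let $A_0,A_1,A_2$ be real symmetric $N\times N$ matrices, $N\ge2$, with $\tr A_0>0$, $\tr A_1>0$ and $\tr A_2\ge0$. Then the quadratic form
\[
Q(\xi,\eta)=A_0[\xi]+A_1[\eta]+A_2[\xi+\eta]
\]
is positive definite on some two dimensional subspace of $\R^N\times\R^N$.
\end{lemma}

\begin{proof}
Otherwise $Q$ has at most one positive eigenvalue, and so $Q\le0$ on some hyperplane $\{a\cdot\xi+b\cdot\eta=0\}$. Choose a two dimensional subspace $E\subset\R^N$ containing $a$ and $b$, and identify it isometrically with $\mathbb C$. Pick $\zeta_0,\zeta_1\in\mathbb C$, not both zero, with $\bar a\zeta_0+\bar b\zeta_1=0$. The hyperplane contains the vectors
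\[
(\zeta_0,\zeta_1),\quad(i\zeta_0,i\zeta_1),\quad\bigl((\re\zeta_0)e,(\re\zeta_1)e\bigr),\quad\bigl((\im\zeta_0)e,(\im\zeta_1)e\bigr),
\]
where $e$ runs through an orthonormal basis of $E^\perp$. For any $\zeta\in\mathbb C$, the sum $A[\zeta]+A[i\zeta]$ is $|\zeta|^2$ times the trace of $A$ on $E$. Adding the values of $Q$ on all the listed vectors therefore gives
\[
0\ge|\zeta_0|^2\tr A_0+|\zeta_1|^2\tr A_1+|\zeta_0+\zeta_1|^2\tr A_2>0,
\]
a contradiction.
\end{proof}

We now prove Proposition~\ref{prop:principle} in five steps.

\subsection*{Step 1 --- the two ends}

Denote points of $\mathcal X=\cUp\times\cUp$ by $(Y,Z)$, where $Y=(y,s)$ and $Z=(z,t)$. Define the closed sets
\[
\cA=\{y\in K\}\cup\{t=0\},\qquad\cB=\{z\in L\}\cup\{s=0\}.
\]
Exchanging $(K,Y)$ with $(L,Z)$ exchanges $\cA$ and $\cB$. Outside $\cA\cup\cB$, both $H_K$ and $H_L$ are harmonic near their arguments. We claim that
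\begin{equation}\label{eq:F0}
F_0(Y,Z):=H_K(Y)+H_L(Z)-S(Y+Z)\le0\qquad\text{on }\cA\cap\cB.
\end{equation}
This is \eqref{eq:cylinder} if $y\in K$ and $z\in L$, and it is trivial if $s=t=0$. By symmetry, only the case $y\in K$, $s=0$ remains. Fix $y\in K$ and $\eps>0$. The function
\[
(z,t)\mapsto H_L(z,t)-S(y+z,t)-\eps t
\]
is subharmonic in $(\R^n\setminus L)\times(0,\infty)$. It is nonpositive on $L\times[0,\infty)$ by \eqref{eq:cylinder}, and on the floor and outside a compact set by Lemma~\ref{lem:extension}(a). So it is nonpositive everywhere. Letting $\eps\downarrow0$ completes the proof of \eqref{eq:F0}.

\subsection*{Step 2 --- the mountain pass level}

Suppose \eqref{eq:floor} fails at $(y_0,z_0)$, and choose $\gamma$ strictly between its two sides. By Lemma~\ref{lem:extension}(a), there is a small $h>0$ such that $S(y_0+z_0,h)<\gamma h$, while $H_K(y_0,s)\ge\gamma s$ and $H_L(z_0,s)\ge\gamma s$ for $0\le s\le h$. Hence for some $c>0$ we have $F_0\ge5c$ on the segment
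\[
\Gamma=\{((y_0,s),(z_0,h-s)):0\le s\le h\},
\]
which joins $\cB$ to $\cA$.

We perturb $F_0$ to gain compactness and strict inequalities. The function
\begin{equation}\label{eq:psi}
\psi(x,t)=t+\sum_{j=1}^n\re(1+t+ix_j)^{1/2}
\end{equation}
is harmonic near $\cUp$. On $\cUp$, the difference $\psi-t$ is positive and tends to $\infty$ at infinity. Fix $\eps>0$ with $\eps\psi(y_0+z_0,h)\le c$. The set
\[
C=\{(Y,Z)\in\mathcal X:H_K(Y)+H_L(Z)>\eps\psi(Y+Z)\}
\]
contains $\Gamma$ and is bounded. Indeed, $H_K(Y)-\eps s$ and $H_L(Z)-\eps t$ are bounded above and are nonpositive outside a compact set. So on $C$ the sum $Y+Z$ is bounded, and at least one of $Y,Z$ lies in that compact set.

Let $\widetilde S(X)=\int S(X+X')\chi(X')\dd X'$, where $\chi$ is a smooth probability density with compact support in $\Up$. Then $\widetilde S$ is smooth, nonnegative and superharmonic near $\cUp$. Taking the support of $\chi$ close to the origin, we arrange that $|\widetilde S-S|\le c$ at $Y+Z$ whenever $(Y,Z)\in C$. Define
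\[
F(Y,Z)=H_K(Y)+H_L(Z)-(\widetilde S+\eps\psi)(Y+Z)+\frac c2\bigl(e^{-s}+e^{-t}\bigr).
\]
Then $F\ge3c$ on $\Gamma$. Also $F\le c$ outside $C$, and $F\le2c$ on $\cA\cap\cB$ by \eqref{eq:F0}. Consequently the number
\[
\ell=\sup\bigl\{\min\nolimits_{\Gamma'}F:\Gamma'\text{ is a path in $\mathcal X$ from $\cA$ to $\cB$}\bigr\}
\]
satisfies $3c\le\ell<\infty$. For every $\ell'>2c$, the set $\{F\ge\ell'\}$ is compact and misses $\cA\cap\cB$.

Put $O=\{F>\ell\}$. Its components are relatively open in $\mathcal X$ and path connected. By the definition of $\ell$, none of them meets both $\cA$ and $\cB$.

\subsection*{Step 3 --- no pass on the ends}

\emph{If a union $O'$ of components of $O$ misses $\cB$, then so does its closure. The same holds with $\cA$ in place of $\cB$.}

By symmetry it suffices to treat $\cB$. Suppose points $(Y_j,Z_j)\in O'$ converge to $(Y,Z)\in\cB$. Since $F(Y,Z)\ge\ell$, the limit is not in $\cA$. Thus $y\notin K$ and $t>0$.

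First assume $z\in L$. Take a closed ball $B$ with center $Y$ and radius $r>0$ that misses $K\times\R$, and put $B^+=B\cap\cUp$. Owing to the term $e^{-s}$ in $F$, there is a $\beta>0$, independent of $j$, such that
\[
g_j(X)=F(X,Z_j)-\beta|X-Y_j|^2
\]
has positive Laplacian in the interior of $B^+$. For large $j$, let $V_j$ be the component of $\{X\in B^+:F(X,Z_j)>\ell\}$ containing $Y_j$. Then $V_j\times\{Z_j\}\subset O'$. Because $O'$ misses $\cB$, the set $V_j$ misses the floor.

On $\overline{V_j}\setminus V_j$ we have $g_j\le\ell<g_j(Y_j)$. So the maximum of $g_j$ over $\overline{V_j}$ is attained at some $X_j\in V_j$. This point is neither interior to $B^+$ nor on the floor, and hence lies on $\partial B$. Along a subsequence $X_j\to X$, and $g_j(X_j)>\ell$ gives
\[
F(X,Z)\ge\ell+\beta r^2.
\]
Thus $(X,Z)\in O$. As $O'$ is relatively closed in $O$, we get $(X,Z)\in O'$. But $(X,Z)\in\cB$ since $z\in L$, a contradiction.

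Now assume $z\notin L$, so that $s=0$. Repeat the argument with $Y_j$ fixed and the second variable ranging over a closed ball about $Z$ contained in $(\R^n\setminus L)\times(0,\infty)$. This ball misses the floor automatically. We obtain a point $(Y,X)\in O'$, and it lies in $\cB$ since $s=0$. Again we have a contradiction.

\subsection*{Step 4 --- no pass in the interior}

\emph{If $P\notin\cA\cup\cB$ and $F(P)=\ell$, then $P\in\overline O$, and some neighborhood of $P$ meets only one component of $O$.}

The function $F$ is smooth near $P$. If $\nabla F(P)\ne0$, the claim follows from the implicit function theorem. Suppose $\nabla F(P)=0$. The Hessian of $F$ at $P$ has the form in Lemma~\ref{lem:algebra}, with
\[
A_0=D^2\bigl(H_K+\tfrac c2e^{-s}\bigr),\qquad A_1=D^2\bigl(H_L+\tfrac c2e^{-t}\bigr),\qquad A_2=-D^2(\widetilde S+\eps\psi).
\]
So it is positive definite on some two dimensional subspace $E$, and in particular $P\in\overline O$. Fix $r>0$ so small that $D^2F$ is positive definite on $E$ throughout the ball of radius $2r$ about $P$. The circle $\{P+re:e\in E,\ |e|=1\}$ then lies in $O$. Being connected and compact, it lies in a single component $O_*$, together with its $r'$-neighborhood for some $0<r'<r$.

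Let $P'\in O$ with $|P'-P|<r'$. Choose a unit vector $e\in E$ with $e\cdot\nabla F(P')\ge0$. By convexity, $F$ increases along the segment from $P'$ to $P'+re$, and this segment ends in $O_*$. Hence $P'\in O_*$.

\subsection*{Step 5 --- separation}

Let $O_A$ be the union of the components of $O$ that meet $\cA$, and let $O_B=O\setminus O_A$. Then $O_A$ misses $\cB$ and $O_B$ misses $\cA$. With $\Sigma=\{F\ge\ell\}$, define compact sets
\[
\Sigma_A=\overline{O_A}\cup(\Sigma\cap\cA),\qquad\Sigma_B=\overline{O_B}\cup(\Sigma\cap\cB).
\]
By Step~3, $\Sigma_A$ misses $\cB$ and $\Sigma_B$ misses $\cA$. A point common to $\Sigma_A$ and $\Sigma_B$ would thus lie outside $\cA\cup\cB$ and in $\overline{O_A}\cap\overline{O_B}$, where $F=\ell$. Step~4 excludes this, and also shows that $\Sigma=\Sigma_A\cup\Sigma_B$.

Choose disjoint open sets $N_A\supset\Sigma_A$ and $N_B\supset\Sigma_B$ with $N_A\cap\cB=N_B\cap\cA=\emptyset$. By compactness, $\{F\ge\ell'\}\subset N_A\cup N_B$ for some $\ell'<\ell$. A path in $\{F\ge\ell'\}$ that starts in $\cA$ must remain in $N_A$, and so cannot reach $\cB$. This contradicts the definition of $\ell$ and proves Proposition~\ref{prop:principle}.\qed

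\section{\bf Proof of Theorems~\ref{thm:main} and~\ref{thm:levels} --- Brunn--Minkowski for \texorpdfstring{$n-2<p<n-1$}{n-2 < p < n-1}}\label{sec:main}

Let $M=K+L$, fix $r>0$ and put $N=M+rB_n$. We show that
\[
\delta=\sup_{\R^n}(w-u_N)
\]
cannot be positive. Assume $\delta>0$.

\subsection*{Step 1 --- a smaller error on the cylinders}

Choose $R>r$ so that $w(x')\le\delta/2$ whenever $|x'-x|\ge R$ for some $x\in M$. The integral of $m$ over the shell $\{r<\tau|\eta|<R\}$ is continuous in $\tau>0$, is less than $1$, and tends to $0$ as $\tau\to0$ or $\infty$. Hence its supremum $\vartheta$ is less than $1$.

Let $x\in M$. The difference $(w-u_N)(x+\tau\eta)$ is at most $0$ for $\tau|\eta|\le r$, because $u_N=1$ on $N$. It is at most $\delta$ on the shell, and at most $\delta/2$ beyond it. Therefore
\[
\int_{\R^n}(w-u_N)(x+\tau\eta)\,m(\eta)\dd\eta\le\delta':=\frac{1+\vartheta}2\,\delta<\delta,\qquad\tau>0.
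\]
Integrate the inequality of Lemma~\ref{lem:ray} against $m$ and use \eqref{eq:rays}. The result is
\[
H_K(y,s)+H_L(z,t)\le H_N(y+z,s+t)+\delta'(s+t),\qquad y\in K,\ z\in L,\ s,t\ge0.
\]

\subsection*{Step 2 --- a smaller error everywhere}

Apply Proposition~\ref{prop:principle} with $S=H_N+\delta't$. Since $v_N\le u_N$, we obtain
\begin{equation}\label{eq:improved}
\min\{u_K(y),u_L(z)\}\le u_N(y+z)+\delta'
\end{equation}
for $y\notin K$ and $z\notin L$. If $y\in K$ then $y+L\subset N$, and so $u_L(z)\le u_N(y+z)$ by (P4). The case $z\in L$ is symmetric. Thus \eqref{eq:improved} holds for all $y,z$, giving the contradiction $\delta\le\delta'$.

Hence $w\le u_N$. Letting $r\downarrow0$ and using (P5) proves \eqref{eq:levels}. If $K$ is convex and $0<\lambda<1$, then $(1-\lambda)K+\lambda K=K$. So \eqref{eq:levels} and scaling give
\[
u_K((1-\lambda)y+\lambda z)\ge\min\{u_K(y),u_K(z)\},
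\]
which completes the proof of Theorem~\ref{thm:levels}.

\subsection*{Step 3 --- the capacity at infinity}

Put $a=\RCap_p(K)$ and $b=\RCap_p(L)$, and fix a unit vector $e$. By \eqref{eq:infinity}, as $\Lambda\to\infty$,
\begin{equation}\label{eq:far}
\begin{gathered}
\min\{u_K(\Lambda ae),u_L(\Lambda be)\}=\Lambda^{-p}+O(\Lambda^{-p-1}),\\
u_M(\Lambda(a+b)e)=\Bigl(\frac{\RCap_p(M)}{a+b}\Bigr)^{\!p}\Lambda^{-p}+O(\Lambda^{-p-1}).
\end{gathered}
\end{equation}
Thus \eqref{eq:levels} implies $\RCap_p(M)\ge a+b$. If one summand has capacity zero, \eqref{eq:BM} is immediate because $K+L$ contains a translate of the other. Theorem~\ref{thm:main} is proved.\qed

\subsection*{Where was \texorpdfstring{$p<n-1$}{p < n-1} used?}

It makes $\omega$ decreasing, so that $H_K$ is a \emph{positive} superposition of the ray integrals in Lemma~\ref{lem:ray}. The negative drift coefficient in \eqref{eq:CS}, which obstructs the method of \cite{CL26}, is thus exactly what our argument needs.

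\section{\bf Proof of Theorem~\ref{thm:equality} --- equality}\label{sec:equality}

If $K$ is convex and $L$ is a positive homothet of it, equality follows by scaling. Conversely, suppose $\RCap_p(M)=a+b$, in the notation of Section~\ref{sec:main}. For $y\in K$, $z\in L$ and $0\le\theta\le1$, define the deficit along rays by
\[
d_{y,z,\theta}(\eta)=\int_0^1u_M(y+z+\tau\eta)\dd\tau-\int_0^\theta u_K(y+\tau\eta)\dd\tau-\int_0^{1-\theta}u_L(z+\tau\eta)\dd\tau.
\]
It is nonnegative by Lemma~\ref{lem:ray} and Theorem~\ref{thm:levels}. Formula \eqref{eq:rays} gives, for $t>0$,
\begin{equation}\label{eq:deficit}
H_M(y+z,t)-H_K(y,\theta t)-H_L(z,(1-\theta)t)=t^{1-n}\int_{\R^n}d_{y,z,\theta}(\eta)\,m(\eta/t)\dd\eta.
\end{equation}

\subsection*{Step 1 --- some deficit vanishes}

We claim that $d_{y,z,\theta}=0$ almost everywhere for some $(y,z,\theta)$. Suppose not. The integral of $d_{y,z,\theta}$ over $RB_n$ is increasing in $R$ and continuous on the compact set $K\times L\times[0,1]$, since translation is continuous in $L^1_{\mathrm{loc}}$. Hence for some $R\ge1$ it has a positive lower bound on that set. By the lower bound for $m$ in Lemma~\ref{lem:extension}(c), there is a $c_1>0$ such that
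\begin{equation}\label{eq:margin}
\text{the quantity \eqref{eq:deficit} is at least $c_1t^{\alpha-1}$ for all $y,z,\theta$ and all $t\ge R$.}
\end{equation}

This margin allows us to lower $H_M$. Define
\[
g(x,s)=\int\bigl(|x-x'|^2+(s-1)^2\bigr)^{(1-n)/2}\dd\nu_M(x'),\qquad G(x,t)=\int_{-t}^tg(x,s)\dd s.
\]
Here $g$ is the Newtonian potential in $\R^{n+1}$ of the measure $\nu_M$ placed at height $1$. Consequently, for a constant $\kappa'>0$,
\[
-\Delta G=\kappa'\,\nu_M\otimes\mathbf 1_{\{t>1\}}\,dt\qquad\text{in }\Up.
\]
Since $n-1=p+(\alpha-1)$ and $v_M\le1$, we have $g\le|s-1|^{1-\alpha}$. Also $g\le C|s-1|^{1-n}$. These bounds show that $G$ is continuous on $\cUp$ and that
\begin{equation}\label{eq:Gbound}
0\le G(x,t)\le C\log(1+t)\le C'\min\{t,t^{\alpha-1}\}.
\end{equation}
For small $\eps>0$ and $X=(x,t)$, put
\[
S=H_M-\eps G+\min\{t,\,t|X|^{-n-1}\}.
\]
The last term is a minimum of two harmonic functions. So by Lemma~\ref{lem:extension}(b), $S$ is superharmonic once $\eps\kappa'\le\kappa$. It is continuous on $\cUp$, vanishes on the floor, and is at least $-\eps C\log(1+t)$. Applying the minimum principle to $S+\eps'\psi$, with $\psi$ from \eqref{eq:psi}, and letting $\eps'\downarrow0$ shows $S\ge0$.

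For small $\eps$, the function $S$ satisfies \eqref{eq:cylinder}. When the total height is at least $R$, this follows from \eqref{eq:margin} and \eqref{eq:Gbound}. At smaller heights, \eqref{eq:deficit} is nonnegative and the last term of $S$ is at least a positive multiple of $t$ on $M\times[0,R]$, so it absorbs $\eps G$. Proposition~\ref{prop:principle} now yields
\[
\min\{v_K(y),v_L(z)\}\le v_M(x)-2\eps g(x,0)+|x|^{-n-1},\qquad x=y+z\ne0.
\]
Take $y=\Lambda ae$ and $z=\Lambda be$. By \eqref{eq:far} and the equality assumption, $g(x,0)=O(\Lambda^{-p-1})$. But $g(x,0)$ is comparable to $\Lambda^{1-n}$, and $n-1<p+1$. This contradiction proves the claim.

\subsection*{Step 2 --- a linear relation between the measures}

Translate $K$ and $L$ so that $d_{0,0,\theta}=0$ almost everywhere. We have $d_{0,0,\theta}(\eta)=\int_0^1f(\tau\eta)\dd\tau$, where
\[
f(\eta)=u_M(\eta)-\theta u_K(\theta\eta)-(1-\theta)u_L((1-\theta)\eta).
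\]
On almost every ray from the origin the indefinite integral of $f$ vanishes, and so $f=0$ almost everywhere. If $\theta$ were $0$ or $1$, then \eqref{eq:infinity} would make $\RCap_p(M)$ equal to $b$ or $a$. Hence $0<\theta<1$. Put $K'=K/\theta$ and $L'=L/(1-\theta)$, so that $M=\theta K'+(1-\theta)L'$. By scaling and (P3),
\[
\nu_M=\theta\nu_{K'}+(1-\theta)\nu_{L'},\qquad\text{and so}\qquad v_M=\theta v_{K'}+(1-\theta)v_{L'}\quad\text{everywhere.}
\]

\subsection*{Step 3 --- recovering the sets}

The remaining argument is adapted from \cite[Section 5, Step 4]{CL26}, which builds on \cite{A26}. Let
\[
T=\supp\nu_{K'}\cap\supp\nu_{L'}\subset K'\cap L'.
\]
Wherever $v_M=1$ we must have $v_{K'}=v_{L'}=1$, and such a point lies in $T$ by (P2). Hence by (P1), every measure of finite energy on $M$ is supported in $T$. In particular $T$ is nonempty.

Let $x\in K'$. The image of $\nu_{L'}$ under the map $x'\mapsto\theta x+(1-\theta)x'$ has finite energy and lives on $M$. Therefore
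\begin{equation}\label{eq:invariant}
\theta x+(1-\theta)T\subset T.
\end{equation}
The closed set $T$ is invariant under a contraction with fixed point $x$, and so $x\in T$. Thus $K'=T$, and likewise $L'=T$. Now \eqref{eq:invariant} says $\theta T+(1-\theta)T\subset T$. It follows that no open segment outside $T$ has both endpoints in $T$, and so the closed set $T$ is convex. Since $K=\theta T$ and $L=(1-\theta)T$, Theorem~\ref{thm:equality} is proved.\qed

\section{\bf Proof of Theorem~\ref{thm:failure} --- counterexamples}\label{sec:failure}

For $p\le-2$, embed the planar convex counterexamples of \cite[Corollary 11]{CL26} into $\R^n$. Assume now that $-2<p<n-2$. In this range the equilibrium measure of $B_n$ is the uniform probability measure $\sigma$ on $\mathbb S^{n-1}$ \cite[Section 4.6]{BHS19}.

Let $Y$ be a real spherical harmonic of degree $k\ge2$ with $\int Y^2\dd\sigma=1$. For small $|\eps|$, the function $1+\eps Y$ is the support function of a smooth convex body $K_\eps$, and $K_\eps+K_{-\eps}=2B_n$. So \eqref{eq:BM} fails if $\RCap_p(K_\eps)>\RCap_p(B_n)$ for all small $\eps\ne0$.

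\subsection*{A trial measure}

The radial function $r$ of $K_\eps$ depends smoothly on $\eps$, and
\[
\log r=\eps Y-\frac{\eps^2}2\bigl(Y^2+|\nabla Y|^2\bigr)+O(\eps^3)\qquad\text{in }C^1(\mathbb S^{n-1}).
\]
Use primes for values at a second point $x'\in\mathbb S^{n-1}$. From $|rx-r'x'|^2=rr'|x-x'|^2+(r-r')^2$ we find, uniformly in $x\ne x'$,
\begin{equation}\label{eq:logdist}
\log\frac{|rx-r'x'|}{|x-x'|}=\frac{\log r+\log r'}2+\frac{\eps^2}2\,\frac{(Y-Y')^2}{|x-x'|^2}+O(\eps^3).
\end{equation}

Let $\E$ denote expectation for the probability measure proportional to $|x-x'|^{-p}\dd\sigma\dd\sigma'$, whose marginals are $\sigma$. The Funk--Hecke formula gives
\[
\E[YY']=\frac{(p/2)_k}{(n-1-p/2)_k}=p\lambda_k,\qquad\text{where}\quad\lambda_k=\frac{(1+p/2)_{k-1}}{2\,(n-1-p/2)_k}>0
\]
and $(\cdot)_k$ is the rising factorial. Put
\[
J_k=\frac12\,\E\frac{(Y-Y')^2}{|x-x'|^2}\ge0,\qquad I_k=J_k-\frac{1+k(k+n-2)}2.
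\]
Thus $I_k$ is the expected value of the coefficient of $\eps^2$ in \eqref{eq:logdist}.

For $\beta\in\R$, push the probability measure $(1+\eps\beta Y)\dd\sigma$ forward to $\partial K_\eps$ by $x\mapsto r(x)x$. If $p\ne0$, then by \eqref{eq:logdist} its energy divided by $V_p(B_n)$ is
\[
1+p\,\eps^2\Bigl[\beta^2\lambda_k-\beta(1+p\lambda_k)+\frac p4(1+p\lambda_k)-I_k\Bigr]+O(\eps^3).
\]
If $p=0$, then $\E[YY'\log|x-x'|]=-\lambda_k$, and the logarithmic energy exceeds $V_0(B_n)$ by $\eps^2$ times the same bracket, up to $O(\eps^3)$. Choosing $\beta=(1+p\lambda_k)/(2\lambda_k)$, we obtain in all cases
\[
\frac{\RCap_p(K_\eps)}{\RCap_p(B_n)}\ge1+\Theta_k\eps^2+O(\eps^3),\qquad\Theta_k=\frac1{4\lambda_k}+\frac p4+I_k.
\]
It remains to find $k$ with $\Theta_k>0$.

\subsection*{Choice of the degree}

As $k\to\infty$, the term $1/\lambda_k$ grows like $k^{n-1-p}$, while $I_k\ge-O(k^2)$. Hence $\Theta_k>0$ for large $k$ if $p<n-3$, proving (a).

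Next take $k=2$. The normalized zonal harmonic of degree two is $(n\tau^2-1)/(n-1)$, where $\tau=x\cdot x'$. Since $|x-x'|^2=2(1-\tau)$ and $\E\tau=p\lambda_1$,
\[
J_2=\frac n{2(n-1)}\,\E(1+\tau)=\frac n{2n-2-p}.
\]
With $q=p+2$, this gives
\[
\Theta_2=\frac{n(n+1)}q+\frac q2+\frac n{2n-q}-2n-\frac32.
\]
The $q$-derivative is at most $-1/2$ for $0<q\le n$, so $\Theta_2$ decreases with $p$. Its value is $1/20$ at $(n,p)=(2,-1/2)$ and $0.033\ldots$ at $(n,p)=(3,1/10)$. Parts (b) and (c) follow.\qed

\end{document}
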